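\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tp}{^{\top}}

\begin{document}

\title{\bf Exact Minimax Design for Irreversible Treatments\\ with Spillover and Carryover Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimax designs under spillover and carryover effects have been derived for a fixed estimator, within a family of designs that switch treatment on and off. Vaccines and many other interventions cannot be switched off. For multi-center experiments with such treatments, we determine the minimax risk of estimating direct and spillover effects, with its exact leading constant, over all designs, including adaptive ones, and all estimators. Only the variances of the potential outcomes are bounded; time trends and serial correlations are arbitrary. For every horizon and carryover order, the constant is given by the area of a polygon inscribed in a semicircle. It is attained by an explicit staggered rollout and a simple unbiased estimator. Relative to a parallel trial, the minimax risk always exceeds $1/\pi$, and it tends to $1/\pi$ in long experiments. More generally, we show that a semidefinite program on the conflict graph gives the exact constant for every linear estimand in two settings: staggered adoption with any carryover order, and arbitrary treatments with unrestricted carryover and unrestricted spillover within centers. We also provide asymptotically valid confidence intervals.
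\end{abstract}

\noindent{\it Keywords:} carryover effects; chordal graphs; design-based inference; minimax risk; spillover effects; stepped wedge design.

\section{Introduction}

Many experiments follow interacting units over time. The outcome of a unit may then depend on the treatments of its neighbors and on earlier treatments. The first dependence, spillover, is commonly studied by varying the treated proportion across separate groups (Hudgens and Halloran, 2008). The second, carryover, makes the timing of treatment part of the design problem.

Bojinov et al.\ (2023) found the minimax randomization times for a single-unit switchback experiment. Yu, Ma and Liu (2025) extended that analysis to direct and spillover effects in multi-unit and multi-center experiments, and Hu (2026) studied random switching times. These papers fix the Horvitz--Thompson estimator and optimize within a prescribed family of designs. They also require treatment to be reversible. A vaccination or a course of instruction, which are among the motivating examples of Yu, Ma and Liu, cannot be withdrawn.

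Irreversible treatments are instead tested by staggered rollouts, also called stepped wedge trials (Hussey and Hughes, 2007). Optimal rollouts are known under parametric outcome models (Lawrie et al., 2015; Girling and Hemming, 2016; Xiong et al., 2024). In the design-based framework, Athey and Imbens (2022) and Roth and Sant'Anna (2023) studied estimation under a given rollout. Basse et al.\ (2023) derived minimax allocations for specified estimators of period-specific effects.

Minimax theory in which the design and the estimator are both free is recent. Sharp constants are available without interference (Hull, 2026; Sudijono et al., 2026; Karwa and Airoldi, 2026). Under interference, Kandiros et al.\ (2026) and Karwa and Airoldi (2026) bounded the minimax rate, and the former asked for an exact description in terms of the conflict graph. Rates cannot guide the choice of a rollout, because the usual procedures with $G$ centers all have risk of order $1/G$. What matters is the constant.

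Our first contribution is to find this constant for the objective of Yu, Ma and Liu when treatment is irreversible. The answer is explicit for every horizon $T$ and carryover order $m$, and one procedure is optimal for all weightings of direct and spillover effects. When $m=0$, the odds that a center has adopted by period $t$ should equal $\tan\{\pi t/(2T+2)\}$. The estimator replaces each unobserved wave mean by the mean of the nearest wave that is observed under the required condition. In a long experiment, this procedure matches the worst-case precision of a parallel trial with a fraction $1/\pi$ of the centers. No adaptive design or nonlinear estimator does better to first order.

Our second contribution is an exact formula for general linear estimands. A semidefinite program that uses only the conflict graph always gives a lower bound on the minimax risk. We show that the bound is attained when the jointly observable sets are the cliques of a chordal graph. This covers lag-specific effects in rollouts, as well as reversible treatments with no restriction on carryover or on spillover within centers.

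Section~2 sets up the problem and Section~3 states the minimax results. Section~4 treats inference, Section~5 gives numerical comparisons, and Section~6 concludes. All proofs are in the Supplementary Material.

\section{Framework and notation}

\subsection{Notation and assumptions}

There are $G$ centers, each with $N$ units observed in periods $1,\dots,T$. Let $Z_{g,i,t}\in\{0,1\}$ be the treatment of unit $i$ of center $g$ in period $t$, and let $Q_{g,t}=N^{-1}\sum_iZ_{g,i,t}$ be the treated proportion. Potential outcomes are fixed and do not depend on future treatments.

\begin{assumption}[$m$-carryover and stratified interference]\label{a:model}
For $t>m$, the outcome of unit $(g,i)$ in period $t$ depends on the assignment only through $(Q_{g,s},Z_{g,i,s})_{t-m\le s\le t}$.
\end{assumption}

This is the multi-center model of Yu, Ma and Liu (2025), with the realized proportion in place of its expectation. We assume $T\ge 2m+1$ and put
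\[
n=T-m,\qquad r=T-2m .
\]
Fix $0<q_1<q_2<1$ such that $Nq_1$ and $Nq_2$ are integers. Write $Y_{g,i,t}(q,z)$ for the outcome when the proportion is $q$ and the unit's status is $z$ throughout $[t-m,t]$. Let $Y_{g,t}(q,z)$ be its mean over $i$.

\begin{assumption}[Irreversibility]\label{a:irr}
Every assignment satisfies $Z_{g,i,t}\le Z_{g,i,t+1}$.
\end{assumption}

\begin{assumption}[Bounded variances]\label{a:var}
For each $t>m$, $q\in\{q_1,q_2\}$ and $z\in\{0,1\}$, the variance of $Y_{g,t}(q,z)$ across centers is at most $\sigma^2$. The variance of $Y_{g,i,t}(q,z)$ within a center, averaged over centers, is at most $\omega^2$.
\end{assumption}

These are finite population variances, with divisors $G-1$ and $N-1$. Let $\mathcal Y$ be the set of potential outcome tables satisfying Assumptions~\ref{a:model} and~\ref{a:var}. It places no restriction on means or correlations. Our procedure does not use the values of $\sigma$ and $\omega$.

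\subsection{Causal effects}

Let $\mu(q,z)=(nG)^{-1}\sum_{t>m}\sum_gY_{g,t}(q,z)$. The direct and spillover effects for the $G$ centers in the experiment are
\[
\tau^d(q)=\mu(q,1)-\mu(q,0),\qquad \tau^s(z)=\mu(q_1,z)-\mu(q_2,z).
\]
Let $\mathrm{risk}^d(q)$ and $\mathrm{risk}^s(z)$ be the mean squared errors of their estimators. For weights $\psi_d,\psi_s\ge0$ with $\psi_d+\psi_s=1$, the objective of Yu, Ma and Liu is
\[
\mathcal L=\psi_d\{\mathrm{risk}^d(q_1)+\mathrm{risk}^d(q_2)\}+\psi_s\{\mathrm{risk}^s(0)+\mathrm{risk}^s(1)\}.
\]

\subsection{Assignment mechanism}

A \emph{design} is any rule obeying Assumption~\ref{a:irr} that chooses the treatments in each period from a random seed and all outcomes observed so far. It may use any treated proportions and any dependence between centers. An \emph{estimator} is any measurable function of the seed and the data. The minimax risk is
\[
\mathcal L^*=\inf_{\text{design, estimators}}\ \sup_{\mathcal Y}\ \mathcal L .
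\]
Our benchmark is the parallel trial, which holds half of the centers at each proportion and compares sample means. Its worst-case risk tends to $8\sigma^2/G$ as $N\to\infty$.

\section{Minimax optimal design}

\subsection{Causal effect estimators}

Choose positive fractions $p_0,\dots,p_r$ with sum one, and put $F_j=\sum_{k<j}p_k$. For $G>r+1$, consider the following two-stage rollout.

\textbf{Between centers}: The centers are completely randomized to waves $0,\dots,r$, with integer sizes $G_j\ge(G-r-1)p_j$. Wave $0$ adopts in period $1$. Wave $j$ adopts in period $m+j+1$ for $0<j<r$. Wave $r$ never adopts.

\textbf{Within centers}: Each center is independently split at random into three groups. The first has $Nq_1$ units and is treated from period $1$. The second has $N(1-q_2)$ units and is never treated. The third is treated when the center adopts, which raises its proportion from $q_1$ to $q_2$.

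Let $\tilde Y_{g,t}(q,z)$ be the mean of $Y_{g,i,t}(q,z)$ over the first group if $z=1$, and over the second if $z=0$. Let $\bar Y_{k,t}(z)$ be the observed mean of that group in period $t$, averaged over the centers in wave $k$. For $t>m$, define
\[
j_1(t)=\min(t-m,\,r),\qquad j_2(t)=\max(t-2m-1,\,0).
\]
Wave $k$ reveals $\tilde Y_{g,t}(q_1,z)$ exactly when $k\ge j_1(t)$, and reveals $\tilde Y_{g,t}(q_2,z)$ exactly when $k\le j_2(t)$. The \emph{nearest-wave estimators} are
\begin{equation}\label{eq:est}
\begin{aligned}
\hat\mu(q_1,z)&=\frac1n\sum_{t>m}\sum_{k=0}^rp_k\,\bar Y_{\max\{k,j_1(t)\},\,t}(z),\\
\hat\mu(q_2,z)&=\frac1n\sum_{t>m}\sum_{k=0}^rp_k\,\bar Y_{\min\{k,j_2(t)\},\,t}(z).
\end{aligned}
\end{equation}
We estimate $\tau^d(q)$ and $\tau^s(z)$ by the corresponding differences. These estimators can be viewed as augmented inverse probability estimators for monotone missing data (Robins et al., 1995), with fixed coefficients chosen to cancel serial covariances.

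Call $\{t>m:j_l(t)=j\}$ the $j$th block for $q_l$. The blocks for $q_1$ have indices $1,\dots,r$, and those for $q_2$ have indices $0,\dots,r-1$. Block $j$ contains $a_j$ periods, where
\[
a_0=a_r=m+1,\qquad a_1=\dots=a_{r-1}=1 .
\]
Let $S^2_{l,j}(z)$ be the variance across centers of the sum of $\tilde Y_{g,t}(q_l,z)$ over that block.

\begin{proposition}[Variance identity]\label{p:var}
The estimators \eqref{eq:est} are unbiased. If $G_j=Gp_j$ for all $j$, then, given the within-center splits, $\hat\mu(q,z)$ has variance $v(q,z)/G$, where
\begin{equation}\label{eq:v}
\begin{aligned}
v(q_1,z)&=\frac1{n^2}\sum_{j=1}^{r}\frac{F_jF_{j+1}}{p_j}\,S^2_{1,j}(z),\\
v(q_2,z)&=\frac1{n^2}\sum_{j=0}^{r-1}\frac{(1-F_j)(1-F_{j+1})}{p_j}\,S^2_{2,j}(z).
\end{aligned}
\end{equation}
\end{proposition}

No covariance between different blocks appears in \eqref{eq:v}, however strongly the outcomes are correlated over time.

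\subsection{The optimal rollout}

Let $D>m+1$ be the unique solution of $\sum_{j=0}^r\arcsin(a_j/D)=\pi/2$. Put $\Delta_j=\arcsin(a_j/D)$ and $\theta_j=\sum_{k<j}\Delta_k$, so that $\theta_0=0$ and $\theta_{r+1}=\pi/2$. Define
\begin{equation}\label{eq:opt}
F_j=\frac{\sin\theta_j}{\sin\theta_j+\cos\theta_j},\qquad p_j=F_{j+1}-F_j,\qquad
\kappa=\frac1{2n^2}\sum_{j=0}^ra_j^2\cot\Delta_j .
\end{equation}
Consecutive chords of lengths $a_0,\dots,a_r$ exactly span a semicircle of diameter $D$. The polygon that they form with the diameter has area $n^2\kappa/2$. It is the polygon that solves Dido's problem of enclosing the largest area against a wall with these sides.

\begin{theorem}[Minimax optimal design]\label{t:main}
Let $G>r+1$, and put
\[
\delta=\Big\{\frac{2\log(2nG)}{G-1}\Big\}^{1/2},\qquad \epsilon=\frac{r+1}G,\qquad \rho=\frac{\omega^2}{N\min(q_1,1-q_2)} .
\]
Under Assumptions~\ref{a:model}--\ref{a:var}, the following hold for all weights $(\psi_d,\psi_s)$.

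(1) Every design and every choice of estimators satisfy
\[
\sup_{\mathcal Y}\mathcal L\ \ge\ (1-2\delta)\,\frac{8\kappa\sigma^2}{G}.
\]

(2) The rollout \eqref{eq:opt} with the estimators \eqref{eq:est} satisfies
\begin{equation}\label{eq:upper}
\sup_{\mathcal Y}\mathcal L\ \le\ \frac8G\Big\{\frac{(\kappa+\epsilon)(\sigma^2+\rho)}{1-\epsilon}+\rho\Big\}.
\end{equation}
\end{theorem}

Thus $\kappa$ is the best achievable ratio of worst-case risk to that of the parallel trial. The optimal procedure does not depend on $(\psi_d,\psi_s)$, so there is no trade-off between direct and spillover effects.

\begin{corollary}\label{c:main}
(1) For all $T$ and $m$,
\[
\frac1\pi<\frac{T+m+2}{\pi(T-m)}\le\kappa\le\frac1\pi\Big(\frac{T+1}{T-m}\Big)^2 .
\]

(2) Fix $\sigma>0$, $\omega$, $q_1$ and $q_2$. If $G,N\to\infty$ and $\log T=o(G)$, with $m$ varying arbitrarily, then $\mathcal L^*\sim8\kappa\sigma^2/G$. If also $(m+1)/T\to0$, then $G\mathcal L^*\to8\sigma^2/\pi$.

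(3) If $m=0$, then $F_t$ is the fraction of centers that have adopted by period $t$, and
\[
\frac{F_t}{1-F_t}=\tan\frac{\pi t}{2T+2},\qquad \kappa=\frac{T+1}{2T^2}\cot\frac{\pi}{2T+2}.
\]
With $T+1$ equal fractions $p_j$ instead, \eqref{eq:upper} holds with $\kappa$ replaced by $(T+2)/(3T)$, which is at most $\pi\kappa/3$.
\end{corollary}

By part (1), repeated measurement of an irreversible treatment gains less than a factor $\pi$, however long the experiment runs. By part (3), the usual equal-wave stepped wedge is within $5\%$ of optimal when $m=0$, provided that it is analyzed with \eqref{eq:est}. Using a conservative order $m'>m$ is valid for the effects averaged over $t>m'$, and part (1) shows that it costs little when $m'/T$ is small.

\begin{remark}
Yu, Ma and Liu assume that outcomes lie in $[-B,B]$. Assumption~\ref{a:var} then holds with $\sigma^2=B^2G/(G-1)$ and $\omega^2=2B^2$, so \eqref{eq:upper} applies. We do not obtain the exact constant for this smaller class. Section~D of the Supplementary Material shows that, for fixed odd $T$, our procedure is asymptotically within a factor $4/\pi$ of the best nonadaptive design with any estimator.
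\end{remark}

\subsection{General estimands and unrestricted carryover}

We now drop Assumptions~\ref{a:model}--\ref{a:var}. Center $g$ has a vector $y_g\in\mathbb R^d$ of potential outcomes, whose $d\ge2$ coordinates we call cells. Let $\mathcal C$ be the family of sets of cells that one assignment of a center can reveal together. We take $\mathcal C$ to be closed under subsets and to contain all singletons. A design reveals cells sequentially, using a random seed and the values already seen. In each center, the revealed set must belong to $\mathcal C$.

The estimand is $\tau_c=G^{-1}\sum_gc\tp y_g$ for a given $c\in\mathbb R^d$. Let $S$ be the covariance matrix of $y_1,\dots,y_G$, with divisor $G-1$. Let $R^*(c)$ be the minimax mean squared error, over all designs and estimators, on the class $\max_uS_{uu}\le\sigma^2$. Unequal variance bounds can be absorbed into $c$ by rescaling cells.

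Following Kandiros et al.\ (2024, 2026), we say that cells $u$ and $v$ \emph{conflict} if $\{u,v\}\notin\mathcal C$. Define
\begin{gather*}
\mathcal K=\{\Sigma\succeq0:\ \Sigma_{uv}=-c_uc_v\text{ whenever $u$ and $v$ conflict}\},\\
\mathcal X=\{X\succeq0:\ X_{uu}\le1\text{ for all }u\},\qquad
\vartheta(c)=\min_{\Sigma\in\mathcal K}\ \max_{X\in\mathcal X}\ \tr(\Sigma X).
\end{gather*}
By duality, $\vartheta(c)$ is the least trace of a diagonal matrix that dominates some $\Sigma\in\mathcal K$. This is a semidefinite program with $d\times d$ matrices, similar in form to the theta function of Lov\'asz (1979).

Call $\mathcal C$ \emph{chordal} if the cells can be numbered so that, for every $u$,
\[
C_u=\{u\}\cup\{v>u:\ v\text{ does not conflict with }u\}\in\mathcal C .
\]
Two basic kinds of temporal experiment have this property.

\textbf{Staggered adoption}: Each center moves from one fixed policy to another at an adoption date, possibly never. Spillover within a center is arbitrary, and carryover has any finite or infinite order. Each potential outcome, including those during the transition, is revealed by an interval of adoption dates. Number the cells by the right endpoints of these intervals. The right endpoint for $u$ then reveals all of $C_u$.

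\textbf{Unrestricted spillover and carryover}: Treatments may be reversible and may take finitely many values. An outcome in period $t$ may depend on the center's entire treatment history up to $t$, so each cell is labeled by such a history. Number the cells by decreasing $t$. The history of each $v\in C_u$ is an initial segment of the history of $u$. Hence any assignment that reveals $u$ reveals $C_u$.

\begin{theorem}[Minimax risk from the conflict graph]\label{t:gen}
(1) For every $\mathcal C$, every $c$ and every $G\ge2$,
\[
R^*(c)\ge\Big[1-2\Big\{\frac{2\log(dG)}{G-1}\Big\}^{1/2}\Big]\frac{\sigma^2\vartheta(c)}G .
\]

(2) If $\mathcal C$ is chordal and $G>d$, there are a completely randomized design with at most $d$ arms and a linear unbiased estimator whose worst-case risk is at most
\[
\frac{\sigma^2}{G-d}\Big\{\vartheta(c)+\frac dG\|c\|_1^2\Big\}.
\]
In particular, $GR^*(c)\to\sigma^2\vartheta(c)$ as $G\to\infty$.
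\end{theorem}

The arm probabilities and the weights of the estimator both come from one Cholesky factorization. It relies on the classical fact that elimination along a chordal graph preserves zeros (Rose, 1970; Agler et al., 1988). The lower bound uses a Gaussian prior with a diffuse mean, a device from minimax survey sampling (Aggarwal, 1959). To prove Theorem~\ref{t:main}, we solve the program explicitly. The form of the solution was suggested by the distance formula of Arveson (1975), although the proof does not use that formula.

\section{Asymptotic properties and inference}

We return to the rollout \eqref{eq:opt}. Wave $j$ reveals the $j$th blocks, so every term in \eqref{eq:v} is estimable. Define $\hat v(q,z)$ by replacing $S^2_{l,j}(z)$ with the corresponding sample variance in wave $j$. For the spillover effect $\tau^s(z)$, use
\[
\hat V=\{\hat v(q_1,z)^{1/2}+\hat v(q_2,z)^{1/2}\}^2 .
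\]
For the direct effect $\tau^d(q)$, let $\hat V$ be $\hat v$ computed from the differences $\tilde Y_{g,t}(q,1)-\tilde Y_{g,t}(q,0)$.

\begin{theorem}[Asymptotic normality]\label{t:clt}
Suppose that Assumptions~\ref{a:model}--\ref{a:var} hold with $T,m,q_1,q_2,\sigma$ fixed, and that $G,N\to\infty$. Suppose also that the potential outcomes are uniformly bounded and that the covariance matrix across centers of the $4n$ means $Y_{g,t}(q,z)$ converges. Then, for each of the four effects,
\[
\sqrt G(\hat\tau-\tau)\xrightarrow{d}\mathcal N(0,V),\qquad \hat V\xrightarrow{p}V^U,\qquad V\le V^U\le4\kappa\sigma^2 .
\]
For the direct effects, $V^U=V$.
\end{theorem}

When $V>0$, the Wald interval $\hat\tau\pm\Phi^{-1}(1-\alpha/2)(\hat V/G)^{1/2}$ therefore has asymptotic coverage at least $1-\alpha$. The bound on $V^U$ shows that the gain in worst-case precision carries over to the reported interval.

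\section{Numerical comparison}

Table~1 gives risks relative to the parallel trial, for large $G$ and $N$. Its entries are evaluations of formulas rather than simulations.

The left panel has $m=0$. It also shows the average of the period-wise differences in means under equal waves. When center outcomes are constant over time and unaffected by treatment, this estimator gives wave $k$ the weight $(1+1/T)(H_{T-k}-H_k)$, where $H_k$ is the $k$th harmonic number. Its relative spillover risk is one quarter of the mean square of these weights, which tends to $\pi^2/12$. Most of the available gain thus comes from changing the estimator.

The right panel has $m=2$ and $\psi_s=1$, with outcomes in $[-B,B]$. It compares our guarantee with the optimal switchback of Yu, Ma and Liu, run independently in each center. For $T=Km$ with $K\ge4$, their risk formula gives the relative worst-case risk $4(K-2)/(K-1)^2$. By Corollary~\ref{c:main}(1), $\kappa$ is smaller whenever $m\ge2$ and $4\le K\le8$. Over these horizons the rollout improves on their design even if treatment is reversible. Their design is better over long horizons.

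\begin{table}[ht]
\centering
\caption{Risk relative to the parallel trial}
\small
\begin{tabular}{cccc@{\qquad}ccc}
\toprule
\multicolumn{4}{c}{$m=0$}&\multicolumn{3}{c}{$m=2$}\\
$T$&$\kappa$&Equal waves&Difference in means&$T$&$\kappa$&Switchback\\
\midrule
2&0.650&0.667&0.844&8&0.669&0.889\\
4&0.481&0.500&0.787&12&0.526&0.640\\
12&0.372&0.389&0.778&16&0.464&0.490\\
$\infty$&0.318&0.333&0.822&24&0.409&0.331\\
\bottomrule
\end{tabular}

\smallskip
\parbox{0.85\textwidth}{\footnotesize Note: ``Equal waves'' is an upper bound for the nearest-wave estimator. ``Difference in means'' is a lower bound on that estimator's worst case.}
\end{table}

\section{Conclusion}

For irreversible treatments with spillover and carryover effects, the joint choice of design and estimator has an explicit minimax solution. Its risk is $\kappa$ times that of a parallel trial, and $\kappa$ tends to $1/\pi$ in long experiments. The conflict graph gives the exact constant for every linear estimand whenever the observation structure is chordal.

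Two cases are not settled here. For long switchbacks with finite carryover, the structure is not chordal and Theorem~\ref{t:gen} gives only a lower bound. For uniformly bounded outcomes, our upper and lower constants differ.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Aggarwal, O. P. (1959). Bayes and minimax procedures in sampling from finite and infinite populations, I. \emph{Ann. Math. Statist.} 30.

Agler, J., Helton, J. W., McCullough, S. and Rodman, L. (1988). Positive semidefinite matrices with a given sparsity pattern. \emph{Linear Algebra Appl.} 107.

Arveson, W. (1975). Interpolation problems in nest algebras. \emph{J. Funct. Anal.} 20.

Athey, S. and Imbens, G. W. (2022). Design-based analysis in difference-in-differences settings with staggered adoption. \emph{J. Econometrics} 226.

Basse, G., Ding, Y. and Toulis, P. (2023). Minimax designs for causal effects in temporal experiments with treatment habituation. \emph{Biometrika} 110.

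Bojinov, I., Simchi-Levi, D. and Zhao, J. (2023). Design and analysis of switchback experiments. \emph{Management Sci.} 69.

Girling, A. J. and Hemming, K. (2016). Statistical efficiency and optimal design for stepped cluster studies under linear mixed effects models. \emph{Stat. Med.} 35.

Hu, Y. (2026). Spectral design of random-duration switchbacks. arXiv:2609.13698.

Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. \emph{J. Amer. Statist. Assoc.} 103.

Hull, P. (2026). Robust experimental design and estimation with bounded potential outcomes. arXiv:2608.09812.

Hussey, M. A. and Hughes, J. P. (2007). Design and analysis of stepped wedge cluster randomized trials. \emph{Contemp. Clin. Trials} 28.

Kandiros, V., Harshaw, C. and S\"avje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Kandiros, V., Pipis, C., Daskalakis, C. and Harshaw, C. (2024). The conflict graph design: estimating causal effects under arbitrary neighborhood interference. arXiv:2411.10908.

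Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

Lawrie, J., Carlin, J. B. and Forbes, A. B. (2015). Optimal stepped wedge designs. \emph{Statist. Probab. Lett.} 99.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112.

Lov\'asz, L. (1979). On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory} 25.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1995). Analysis of semiparametric regression models for repeated outcomes in the presence of missing data. \emph{J. Amer. Statist. Assoc.} 90.

Roth, J. and Sant'Anna, P. H. C. (2023). Efficient estimation for staggered rollout designs. \emph{J. Polit. Econ. Microecon.} 1.

Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). Sharp minimax theory for randomized experiments. arXiv:2608.13822.

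Xiong, R., Athey, S., Bayati, M. and Imbens, G. (2024). Optimal experimental design for staggered rollouts. \emph{Management Sci.} 70.

Yu, H., Ma, W. and Liu, H. (2025). Minimax optimal design with spillover and carryover effects. arXiv:2501.14602.
\par}

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\Large\bf Supplementary Material\end{center}

Section~A proves Theorem~\ref{t:gen}. Sections~B and~C prove Proposition~\ref{p:var} and Theorem~\ref{t:main}. Section~D proves Corollary~\ref{c:main} and the remark that follows it, and Section~E proves Theorem~\ref{t:clt}.

\section{Proof of Theorem~\ref{t:gen}}

The set $\mathcal K$ is closed and convex. It is nonempty because its diagonal entries may be taken arbitrarily large. Since $\max_{\mathcal X}\tr(\Sigma X)\ge\tr\Sigma$, the minimum defining $\vartheta=\vartheta(c)$ is attained.

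We first record Neyman's variance formula in the form that we need.

\begin{lemma}\label{l:ney}
Let $p_k>0$ and $w_k\in\mathbb R^d$ satisfy $\sum_kp_kw_k=c$, and put $\Sigma_w=\sum_kp_kw_kw_k\tp-cc\tp$. Draw disjoint groups of centers uniformly at random, with sizes $G_k\ge(1-\epsilon)Gp_k$, where $0\le\epsilon<1$. Let $\bar y_k$ be the group means. Then $\hat\tau=\sum_kp_kw_k\tp\bar y_k$ is unbiased for $\tau_c$, and
\[
\var(\hat\tau)=\sum_k\frac{p_k^2}{G_k}w_k\tp Sw_k-\frac{c\tp Sc}G\le\frac{\tr(\Sigma_wS)+\epsilon\,c\tp Sc}{(1-\epsilon)G}.
\]
If $G_k=Gp_k$ for all $k$, the variance equals $\tr(\Sigma_wS)/G$.
\end{lemma}

\begin{proof}
Each $\bar y_k$ is unbiased for the population mean, with covariance matrix $(G_k^{-1}-G^{-1})S$. For $k\ne l$, $\cov(\bar y_k,\bar y_l)=-S/G$. This gives the equality. The other claims follow from $\sum_kp_kw_k\tp Sw_k=\tr(\Sigma_wS)+c\tp Sc$.
\end{proof}

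\begin{proof}[Proof of Theorem~\ref{t:gen}(1)]
The function $\tr(\Sigma X)$ is bilinear, $\mathcal K$ is convex, and $\mathcal X$ is convex and compact. By the minimax theorem, there is $X\in\mathcal X$ such that
\begin{equation}\label{eq:X}
\tr(\Sigma X)\ge\vartheta\qquad\text{for all }\Sigma\in\mathcal K .
\end{equation}
Put $x=\{2\log(dG)\}^{1/2}$, $\delta=x/\sqrt{G-1}$ and $s=\sigma/(1+\delta)$. We may assume $\delta<1/2$. Consider the prior $y_g=\beta+s\,e_g$, where $\beta\sim\mathcal N(0,\eta I)$ and $e_1,\dots,e_G\sim\mathcal N(0,X)$ are independent.

\emph{Step 1: fixed revealed sets.} Fix $\mathbf A=(A_1,\dots,A_G)\in\mathcal C^G$. Given the cells in $\mathbf A$, the estimand is normal. Its conditional variance is the error of the best linear predictor $G^{-1}\sum_gw_g\tp y_g$:
\[
v_\eta(\mathbf A)=\min_w\Big\{\frac{s^2}{G^2}\sum_g(w_g-c)\tp X(w_g-c)+\eta\|\bar w-c\|^2\Big\}.
\]
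Here $w_g$ is supported on $A_g$, and $\bar w=G^{-1}\sum_gw_g$. This variance is nondecreasing in $\eta$. We claim that
\begin{equation}\label{eq:lim}
\lim_{\eta\to\infty}v_\eta(\mathbf A)\ge s^2\vartheta/G .
\end{equation}
Suppose that the limit is finite. The map $w\mapsto(\{X^{1/2}(w_g-c)\}_g,\ \bar w-c)$ has a closed affine image. The images of the minimizers are bounded, and their last component tends to zero. A limit point therefore comes from some $w$ with the required supports, with $\bar w=c$, and with
\[
\lim_{\eta\to\infty}v_\eta(\mathbf A)\ge\frac{s^2}G\tr(\Sigma X),\qquad \Sigma=\frac1G\sum_g(w_g-c)(w_g-c)\tp .
\]
Since $\bar w=c$, we have $\Sigma=G^{-1}\sum_gw_gw_g\tp-cc\tp$. No $A_g$ contains a conflicting pair, so $\Sigma\in\mathcal K$. Now \eqref{eq:X} gives \eqref{eq:lim}.

\emph{Step 2: adaptive designs.} Fix the seed. If the design ends with revealed sets $\mathbf A$ on one table, it runs identically on every table that has the same values on $\mathbf A$. The event that it ends with $\mathbf A$ is thus determined by those values. Consequently, given the seed and the data, $\tau_c$ is normal with variance $v_\eta(\mathbf A)$ for the realized $\mathbf A$. This variance is at least $v=\min_{\mathbf A}v_\eta(\mathbf A)$.

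Among intervals of a given length, the centered one has the largest normal probability. Let $\xi$ be standard normal, so that $\Pr(\xi^2>u)\le e^{-u/2}$. Every estimator then satisfies
\[
E\min\{(\hat\tau-\tau_c)^2,\,x^2v\}\ge v\,E\min(\xi^2,x^2)\ge v(1-2e^{-x^2/2}).
\]

\emph{Step 3: restriction to the class.} Under the prior, $(G-1)S_{uu}$ is distributed as $s^2X_{uu}\chi^2_{G-1}$. Gaussian concentration gives $\Pr(\chi_{G-1}>\sqrt{G-1}+x)\le e^{-x^2/2}$. Hence the table violates $\max_uS_{uu}\le\sigma^2$ with probability at most $de^{-x^2/2}=1/G$. That event contributes at most $x^2v/G$ to the truncated loss. Since $x^2>2$,
\[
R^*(c)\ge v\Big(1-\frac{2+x^2}G\Big)\ge v(1-2\delta^2).
\]
There are finitely many $\mathbf A$, so we may let $\eta\to\infty$ and apply \eqref{eq:lim}. The result follows from $(1-2\delta^2)/(1+\delta)^2\ge1-2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}(2)]
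Number the cells as in the definition of chordality, and let $\Sigma$ attain $\vartheta$. The matrix
\[
\Gamma_0=\begin{pmatrix}\Sigma+cc\tp&c\\c\tp&1\end{pmatrix}
\]
is positive semidefinite and vanishes at conflicting pairs. For $u=1,\dots,d$, let $x_u$ be column $u$ of $\Gamma_{u-1}$ divided by the square root of its diagonal entry. If that entry is zero, the whole column is zero and we take $x_u=0$. Put $\Gamma_u=\Gamma_{u-1}-x_ux_u\tp$.

We claim that $\Gamma_u$ is positive semidefinite, that its first $u$ rows are zero, and that it vanishes at conflicting pairs. The first two properties are those of a Schur complement. For the third, the induction hypothesis shows that $x_u$ is supported on $C_u\cup\{d+1\}$. This set contains no conflicting pair, so subtracting $x_ux_u\tp$ preserves the zeros.

Write $x_u=(b_u,s_u)$ with $b_u\in\mathbb R^d$. Only the last diagonal entry of $\Gamma_d$ can be nonzero. Therefore
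\[
\sum_ub_ub_u\tp=\Sigma+cc\tp,\qquad \sum_us_ub_u=c,\qquad \sum_us_u^2\le1 .
\]
For each $u$ with $s_u\ne0$, set $p_u=s_u^2$ and $w_u=b_u/s_u$. Then $\sum_up_uw_u=c$ and $\Sigma_w\preceq\Sigma$. Assign $\lceil(G-d)p_u\rceil$ centers at random to an arm that reveals $C_u$. This uses at most $G$ centers, and any others may be added to these arms. The estimator in Lemma~\ref{l:ney} is observable because $w_u$ is supported on $C_u$. Apply the lemma with $\epsilon=d/G$, using $\tr(\Sigma_wS)\le\tr(\Sigma S)\le\sigma^2\vartheta$ and $c\tp Sc\le\sigma^2\|c\|_1^2$.
\end{proof}

\section{Proof of Proposition~\ref{p:var}}

Condition on the within-center splits. Then $\hat\mu(q_1,z)$ has the form in Lemma~\ref{l:ney}. In wave $k$, each period of block $j$ receives weight $h_j(k)/n$, where
\[
h_j(k)=I(k>j)+I(k=j)\,F_{j+1}/p_j .
\]
Let $W$ be a random wave with $\Pr(W=k)=p_k$. Then $Eh_j(W)=1$ and
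\[
\var\{h_j(W)\}=-F_{j+1}+F_{j+1}^2/p_j=F_jF_{j+1}/p_j .
\]
If $i<j$, then $h_i=1$ wherever $h_j\ne0$. Thus $h_ih_j=h_j$ and $\cov\{h_i(W),h_j(W)\}=0$; the functions $h_j-1$ are weighted Helmert contrasts. As $\Sigma_w$ is the covariance matrix of the weights, $\tr(\Sigma_wS)=v(q_1,z)$.

Reversing the order of the waves gives the formula for $q_2$. Lemma~\ref{l:ney} now yields the variances. It also yields unbiasedness, because $E\tilde Y_{g,t}(q,z)=Y_{g,t}(q,z)$. \qed

\section{Proof of Theorem~\ref{t:main}}

\begin{lemma}\label{l:up}
If $p_j=p_{r-j}$ for all $j$, then \eqref{eq:upper} holds with $\kappa$ replaced by
\[
\kappa(p)=\frac1{n^2}\sum_{j=0}^ra_j^2\,\frac{F_jF_{j+1}}{p_j}.
\]
If $p$ is generated as in \eqref{eq:opt} from any positive angles $\Delta_j=\Delta_{r-j}$ with sum $\pi/2$, then $\kappa(p)=(2n^2)^{-1}\sum_ja_j^2\cot\Delta_j$.
\end{lemma}

\begin{proof}
Take as cells the $4n$ quantities $\tilde Y_{g,t}(q,z)$, and let $\tilde S$ be their covariance matrix across centers. The errors $\tilde Y_{g,t}(q,z)-Y_{g,t}(q,z)$ have mean zero and are independent across centers. Their variances average at most $\rho$ over centers. Hence $\bar S=E\tilde S$ is positive semidefinite with diagonal entries at most $\sigma^2+\rho$.

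Under $\bar S$, the sum over block $j$ has variance at most $a_j^2(\sigma^2+\rho)$. By Section~B and the symmetry of $a$ and $p$, each of the four mean estimators satisfies $\tr(\Sigma_w\bar S)\le\kappa(p)(\sigma^2+\rho)$. The quantity
\[
\tr(\Sigma_w\bar S)^{1/2}=\{E\|\bar S^{1/2}(w_W-c)\|^2\}^{1/2}
\]
obeys the triangle inequality. Each effect is a difference of two means, so it satisfies $\tr(\Sigma_w\bar S)\le4\kappa(p)(\sigma^2+\rho)$. It also has $\|c\|_1=2$. By Lemma~\ref{l:ney}, its conditional variance given the splits has expectation at most
\[
\frac{4\{\kappa(p)+\epsilon\}(\sigma^2+\rho)}{(1-\epsilon)G}.
\]
Its conditional mean is a combination, with coefficients $c$, of averages that each have variance at most $\rho/G$. The conditional mean therefore has variance at most $4\rho/G$. Add the two bounds, and note that the four weights in $\mathcal L$ sum to two. This proves the first claim.

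For fractions generated by angles,
\[
p_j=\frac{\sin\Delta_j}{(\sin\theta_j+\cos\theta_j)(\sin\theta_{j+1}+\cos\theta_{j+1})}.
\]
These fractions are symmetric, and
\[
\frac{F_jF_{j+1}}{p_j}+\frac{(1-F_j)(1-F_{j+1})}{p_j}
=\frac{\sin\theta_j\sin\theta_{j+1}+\cos\theta_j\cos\theta_{j+1}}{\sin\Delta_j}=\cot\Delta_j .
\]
Multiply by $a_j^2$ and sum over $j$. By symmetry, the two terms on the left contribute equally.
\end{proof}

For the lower bound, consider the $2n$ cells $(l,t)$ with $l\in\{1,2\}$ and $m<t\le T$. A center reveals $(l,t)$ when its proportion equals $q_l$ throughout $[t-m,t]$. Under Assumption~\ref{a:irr}, the cells $(1,s)$ and $(2,t)$ can be revealed together exactly when $s<t-m$. This condition is equivalent to $j_1(s)\le j_2(t)$. Set $c_{(1,t)}=-1/n$ and $c_{(2,t)}=1/n$.

\begin{lemma}\label{l:low}
For these cells, $\vartheta(c)\ge4\kappa$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_r$ be independent standard normal variables, and put
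\[
\gamma_k=\sin^2\theta_{k+1}-\sin^2\theta_{k-1}=\cos^2\theta_{k-1}-\cos^2\theta_{k+1}>0 .
\]
Define
\begin{align*}
U_j&=\frac1{\sin\theta_j\sin\theta_{j+1}}\sum_{k=1}^j\sqrt{\gamma_k}\,\sin\theta_k\;\xi_k &&(1\le j\le r),\\
V_j&=\frac1{\cos\theta_j\cos\theta_{j+1}}\sum_{k=j+1}^r\sqrt{\gamma_k}\,\cos\theta_k\;\xi_k &&(0\le j<r).
\end{align*}
Each has variance one, because the following sums telescope:
\[
\sum_{k\le j}\gamma_k\sin^2\theta_k=\sin^2\theta_j\sin^2\theta_{j+1},\qquad
\sum_{k>j}\gamma_k\cos^2\theta_k=\cos^2\theta_j\cos^2\theta_{j+1}.
\]
Moreover, $U_i$ and $V_j$ are independent when $i\le j$.

Place $U_{j_1(s)}$ in cell $(1,s)$ and $V_{j_2(t)}$ in cell $(2,t)$. Let $X\in\mathcal X$ be the resulting covariance matrix. Let $X'\succeq0$ be the one obtained after changing the sign of every $V_j$. Then $X-X'$ is supported on conflicting pairs $\{(1,s),(2,t)\}$, where every $\Sigma\in\mathcal K$ has entry $1/n^2$. Thus
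\begin{equation}\label{eq:cov}
\tr(\Sigma X)\ge\tr\{\Sigma(X-X')\}=\frac4{n^2}\cov\Big(\sum_{j=1}^ra_jU_j,\ \sum_{j=0}^{r-1}a_jV_j\Big).
\end{equation}
Since $a_j=D\sin(\theta_{j+1}-\theta_j)$,
\[
\frac{a_j}{\sin\theta_j\sin\theta_{j+1}}=D(\cot\theta_j-\cot\theta_{j+1}),\qquad
\frac{a_j}{\cos\theta_j\cos\theta_{j+1}}=D(\tan\theta_{j+1}-\tan\theta_j).
\]
Exchanging the order of summation and telescoping again gives
\[
\sum_ja_jU_j=D\sum_k\sqrt{\gamma_k}\cos\theta_k\;\xi_k,\qquad
\sum_ja_jV_j=D\sum_k\sqrt{\gamma_k}\sin\theta_k\;\xi_k .
\]
Because $\sin2\theta_0=\sin2\theta_{r+1}=0$, the covariance in \eqref{eq:cov} equals
\[
\frac{D^2}4\sum_{k=1}^r\sin2\theta_k\,(\cos2\theta_{k-1}-\cos2\theta_{k+1})
=\frac{D^2}4\sum_{j=0}^r\sin2\Delta_j
=\frac12\sum_{j=0}^ra_j^2\cot\Delta_j=n^2\kappa .
\]
Hence $\tr(\Sigma X)\ge4\kappa$ for every $\Sigma\in\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
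Part (2) is Lemma~\ref{l:up}. For part (1), take any table $(y_g)$ on the cells of Lemma~\ref{l:low} with $\max_uS_{uu}\le\sigma^2$. Set
\[
Y_{g,i,t}(q_l,1)=y_{g,(l,t)},\qquad Y_{g,i,t}(q_l,0)=-y_{g,(l,t)},
\]
and set all other potential outcomes to zero. The resulting table belongs to $\mathcal Y$. On such tables, any design obeying Assumption~\ref{a:irr} observes only zeros and signed copies of revealed cells. It is therefore a design in the sense of Section~3.3.

We have $\tau^d(q_2)-\tau^d(q_1)=2\tau_c$ and $\tau^s(0)-\tau^s(1)=2\tau_c$. Given estimators of the four effects, define
\[
\hat\tau=\frac{\psi_d}2\{\hat\tau^d(q_2)-\hat\tau^d(q_1)\}+\frac{\psi_s}2\{\hat\tau^s(0)-\hat\tau^s(1)\}.
\]
Its error is a convex combination of the four errors, up to signs. Jensen's inequality gives $E(\hat\tau-\tau_c)^2\le\mathcal L/2$, so $\sup_{\mathcal Y}\mathcal L\ge2R^*(c)$. Apply Theorem~\ref{t:gen}(1) with $d=2n$, together with Lemma~\ref{l:low}.
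\end{proof}

\section{Proof of Corollary~\ref{c:main}}

(1) The function $\sum_ja_j^2\cot x_j$ is convex on the set of positive angles with sum $\pi/2$. At $x_j=\Delta_j$ all its partial derivatives equal $-D^2$, so this point is a minimum. Note that $\sum_ja_j=T+1$. Taking $x_j=\pi a_j/(2T+2)$ and using $\cot x\le1/x$ gives the upper bound.

For the lower bound, the function $(1/x-\cot x)/x=2\sum_{k\ge1}(k^2\pi^2-x^2)^{-1}$ increases on $(0,\pi/2]$ to the value $4/\pi^2$. Hence $\cot x\ge1/x-4x/\pi^2$. By the Cauchy--Schwarz inequality and $a_j\le m+1$,
\[
2n^2\kappa\ge\sum_j\frac{a_j^2}{\Delta_j}-\frac4{\pi^2}\sum_ja_j^2\Delta_j
\ge\frac2\pi\{(T+1)^2-(m+1)^2\}=\frac2\pi\,n(T+m+2).
\]

(2) The lower bound follows from Theorem~\ref{t:main}(1), since $\delta\to0$. If $r\le G^{2/3}$, the upper bound follows from \eqref{eq:upper} and $\kappa>1/\pi$.

Suppose that $r>G^{2/3}$. Put $K=\lceil G^{1/3}\rceil$ and $\ell=\lceil r/K\rceil$. Retain $K+1$ of the waves, including $0$ and $r$, with consecutive indices at most $\ell$ apart. Use the nearest retained wave in \eqref{eq:est}. The blocks merge accordingly, and their sizes are at most $a'_0=a'_K=m+\ell$ and $a'_k=\ell$ for $0<k<K$. The proof of Lemma~\ref{l:up} uses only symmetric upper bounds on block sizes. It therefore applies with $(r,a)$ replaced by $(K,a')$, and with $\epsilon=(K+1)/G\to0$.

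Let $\lambda=K^{-1/2}$, and choose the angles
\[
\Delta'_0=\Delta'_K=(1-\lambda)\Delta_0+\frac{\lambda\pi}4,\qquad
\Delta'_k=\frac{(1-\lambda)(r-1)\Delta_1}{K-1}\quad(0<k<K).
\]
They sum to $\pi/2$. Since $\Delta_0\le\pi/4$, we have $\Delta'_0\ge\max(\Delta_0,\lambda\pi/4)$, and so
\[
(m+\ell)^2\cot\Delta'_0\le(1+\lambda)m^2\cot\Delta_0+(1+\lambda^{-1})\frac{4\ell^2}{\pi\lambda}
\le(1+\lambda)a_0^2\cot\Delta_0+O(n^2/K).
\]
Also $(K-1)\ell\le r+K$, $K/r\to0$ and $\Delta_1\le\pi/\{2(r-1)\}\to0$. Hence
\[
\sum_{0<k<K}\ell^2\cot\Delta'_k\le\frac{(r+K)^2}{(1-\lambda)(r-1)\Delta_1}=\{1+o(1)\}(r-1)\cot\Delta_1 .
\]
The coarser rollout thus has $\kappa(p)\le\{1+o(1)\}\kappa$, which proves the upper bound. The last assertion follows from part (1).

(3) When $m=0$, we have $r=n=T$ and $a_j=1$, so $\Delta_j=\pi/(2T+2)$. This gives both formulas. For equal fractions,
\[
\kappa(p)=\frac1{T^2}\sum_{j=1}^T\frac{j(j+1)}{T+1}=\frac{T+2}{3T},
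\]
while $\kappa\ge(T+2)/(\pi T)$ by part (1). \qed

\begin{proof}[Proof of the remark on bounded outcomes]
Let $T$ be odd and put $h=(T+1)/2$, so that $h\le n$. Use the reduction in the proof of Theorem~\ref{t:main}. In each center, give the cells $(2,m+1),\dots,(2,m+h)$ one common value in $[-B,B]$. Give the cells $(1,T-h+1),\dots,(1,T)$ another, and set the rest to zero.

Every cell in the first set conflicts with every cell in the second, so a center reveals at most one of its two values. Thus $\tau_c$ is $h/n$ times the average effect in a two-arm experiment on $G$ units. For outcomes in $[-B,B]$, that experiment has minimax risk $\{4+o(1)\}B^2/G$ over all nonadaptive designs and all estimators (Karwa and Airoldi, 2026). Hence the worst-case value of $\mathcal L$ is at least $\{8+o(1)\}B^2h^2/(n^2G)$. By Corollary~\ref{c:main}(1), $\kappa\le(4/\pi)h^2/n^2$.
\end{proof}

\section{Proof of Theorem~\ref{t:clt}}

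Replace each $\tilde Y_{g,t}(q,z)$ by $Y_{g,t}(q,z)$. Given the waves, this changes $\hat\tau$ by a sum of $G$ independent centered terms, each with variance $O(G^{-2}N^{-1})$. The change is therefore $o_p(G^{-1/2})$. By boundedness, each sample variance changes by $o_p(1)$. It suffices to treat the center means.

We use Theorem~5 and Proposition~3 of Li and Ding (2017). They concern complete randomization of $G$ units to a fixed number of arms. Their conditions are that the arm fractions have positive limits, the finite population covariances converge, and the largest squared deviation from a population mean is $o(G)$. Their conclusions are that any fixed linear combination of arm means, centered and multiplied by $\sqrt G$, is asymptotically normal with its limiting variance, and that within-arm sample covariances are consistent. The conditions hold here, since $G_j/G\to p_j>0$ and the outcomes are bounded.

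By Lemma~\ref{l:ney} and Section~B, $G\var\{\hat\mu(q,z)\}$ and $\hat v(q,z)$ have the same limit. This limit is at most $\kappa\sigma^2$, as in Lemma~\ref{l:up}. For a spillover effect, the Cauchy--Schwarz inequality then gives $V\le V^U\le4\kappa\sigma^2$.

The estimator of a direct effect is \eqref{eq:est} applied to the differences $Y_{g,t}(q,1)-Y_{g,t}(q,0)$. These have variance at most $4\sigma^2$ across centers. The same argument gives $V=V^U\le4\kappa\sigma^2$. \qed

\end{document}
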